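\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremI}{Theorem}
\newtheorem*{propositionI}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Relative matched pairs: a short proof]{Relative matched pairs, depth two inclusions and double groupoids: a short proof of Vallin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L37, 20L05, 16T05}
\keywords{Subfactors, quantum groupoids, relative matched pairs, double groupoids.}

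\begin{abstract}
Let a finite group $G=HK$ act outerly on a $II_1$ factor $R$. We give a short proof of Vallin's theorem, which identifies the C*-quantum groupoids of the inclusion $R^H\subset R\rtimes K$ with those of a double groupoid. Both relative commutants, and their bracket, are read off from one basis of the first basic construction.
\end{abstract}

\maketitle

\section{Introduction}

Weak Hopf C*-algebras, also called C*-quantum groupoids, are due to B\"ohm, Nill and Szlach\'anyi \cite{BoNiSz}. By the work of Enock and Vallin \cite{EV} and of Nikshych and Vainerman \cite{NV}, they are the symmetries of depth two inclusions. For a finite index inclusion $M_0\subset M_1$ of $II_1$ factors, they live on the relative commutants $M_0'\cap M_2$ and $M_1'\cap M_3$ of the Jones tower, and their coproducts come from a bracket between these two algebras.

Vallin \cite{V} computed them for a family of inclusions of the type introduced by Bisch and Haagerup \cite{BH}. Let $G$ be a group with two finite subgroups $H,K$ such that $G=HK$, the intersection $H\cap K$ being arbitrary, and let $G$ act outerly on a $II_1$ factor $R$. The relations $hk=k'h'$ are the squares of a double groupoid $\T$, and the relations $kh=h'k'$ are the squares of its transpose $\T'$. We give a new proof of the two results of \cite{V}.

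\begin{propositionI}
The inclusion $R^H\subset R\rtimes K$ has index $|H||K|$ and depth two.
\end{propositionI}

\begin{theoremI}
Its two C*-quantum groupoids, together with their duality, are isomorphic to the pair $(\C\T,\C\T')$ defined by the double groupoid.
\end{theoremI}

The case $H\cap K=\{e\}$ was studied by Hong and Szyma\'nski \cite{HS} and by Izumi and Kosaki \cite{IK}. The proof in \cite{V} follows \cite{HS}. It realizes $M_2$ and $M_3$ as iterated crossed products and solves the commutation equations in each of them. It then uses coset representatives to recognize two double crossed products, and evaluates the bracket as a trace in $M_3$. Later, Bisch, Das and Ghosh \cite{BDG} determined the whole planar algebra of $R^H\subset R\rtimes K$, for arbitrary finite $H$ and $K$, in terms of alternating words with product $e$. Their words of length four correspond to the squares of $\T$, so this gives another route to the theorem, through all the higher relative commutants and the action of all planar tangles.

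Our proof needs no model of $M_3$ and no coset representatives. The factor $M_2$ has an $R$-basis $[k,h,l]$ indexed by $K\times H\times K$, and $[k,h,l]$ implements the element $khl^{-1}$ of $G$, which we call its degree. We show that:
\begin{itemize}
\item $\T$ is the set of basis elements whose degree lies in $H$, and these span $M_0'\cap M_2$;
\item $\T'$ acts on the basis by degree preserving partial permutations, and these span $M_1'\cap M_3$;
\item the bracket is obtained by applying the permutation to the basis element.
\end{itemize}
The general tools are not new. Relative commutants are treated as bimodule maps as in \cite{B}, and the description of their duality by evaluation is in the spirit of Kadison and Szlach\'anyi \cite{KS}. Here it comes from the pull-down identity of Pimsner and Popa \cite{PP}, used as in \cite[Lemma 4.1]{NV}. Our basis of $M_0'\cap M_2$ is, up to conventions, that of \cite{BDG}. What is new is the shortcut obtained by letting $\T'$ act on the basis of $M_2$.

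The second section recalls the definitions and rewrites the bracket. The third one introduces the double groupoids and the basis of $M_2$, and proves the Proposition. The fourth one proves the Theorem. No result of \cite{V} or \cite{BDG} is used.

\section{C*-quantum groupoids}

\subsection{C*-quantum groupoids in duality}

\begin{definition}[\cite{BoNiSz}, in the form used in \cite{V}]\label{def}
A \emph{C*-quantum groupoid} is a finite dimensional C*-algebra $A$ with a coassociative $*$-homomorphism $\Gamma:A\to A\otimes A$, a positive counit $\epsilon$, and a linear map $\kappa:A\to A$ which reverses the product and the coproduct and satisfies $(\kappa\circ *)^2=\mathrm{id}$. One requires, for $x,x'\in A$ and in Sweedler's notation,
\begin{align}
(\epsilon\otimes\epsilon)\bigl((x\otimes1)\Gamma(1)(1\otimes x')\bigr)&=\epsilon(xx'),\label{ax1}\\
\kappa(x_{(1)})x_{(2)}\otimes x_{(3)}&=(1\otimes x)\Gamma(1).\label{ax2}
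\end{align}
\end{definition}

A non degenerate bilinear bracket between finite dimensional C*-algebras $A$ and $B$ defines maps $\Gamma,\epsilon,\kappa$ on $A$ by
\begin{equation}\label{dual}
\begin{gathered}
\langle\Gamma(X),Y\otimes Y'\rangle=\langle X,YY'\rangle,\qquad
\epsilon(X)=\langle X,1\rangle,\\
\langle\kappa(X),Y\rangle=\overline{\langle X^*,Y^*\rangle},
\end{gathered}
\end{equation}
and, symmetrically, maps $\hat\Gamma,\hat\epsilon,\hat\kappa$ on $B$. When both triples satisfy Definition \ref{def}, we call $(A,B)$ a \emph{pair of C*-quantum groupoids in duality}. Two $*$-isomorphisms which preserve the brackets automatically intertwine these six maps, so they form an isomorphism of pairs.

\subsection{The pair associated with an inclusion}

Let $M_0\subset M_1$ be $II_1$ factors of finite index $\lambda^{-1}$, with Jones tower $M_2\subset M_3$, Jones projections $e_1\in M_2$, $e_2\in M_3$, and normalized trace $\tau$. We use the following textbook facts (\cite{GHJ}, \cite{JS}), for $i=1,2$.
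\begin{itemize}
\item $M_{i+1}$ is the commutant of the right action of $M_{i-1}$ on $L^2(M_i)$, and equals $\spn M_ie_iM_i$.
\item $e_i$ commutes with $M_{i-1}$, and $\tau(me_i)=\lambda\tau(m)$ for $m\in M_i$.
\end{itemize}
We view $M_i$ inside $L^2(M_i)$, and write $z(m)$ for the value of $z\in M_{i+1}$ on the vector $m\in M_i$. Taking $z$ in $M_ie_iM_i$, one sees that $z(M_i)\subset M_i$ and that $ze_i=z(1)e_i$, which is the identity of \cite[Lemma 1.2]{PP}. Hence
\begin{equation}\label{pull}
\tau(ze_i)=\lambda\,\tau(z(1))\qquad(z\in M_{i+1}).
\end{equation}

Put $A=M_0'\cap M_2$ and $B=M_1'\cap M_3$. Thus $B$ consists of the bounded operators on $L^2(M_2)$ which commute with left and right multiplication by $M_1$. The inclusion has \emph{depth two} if $M_0'\cap M_3=\spn Ae_2A$, that is, if $M_0'\cap M_3$ is the basic construction of $M_0'\cap M_1\subset A$. The bracket of \cite{NV} is
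\[
\langle X,Y\rangle=\dim(M_0'\cap M_1)\,\lambda^{-2}\,\tau(Xe_2e_1Y)\qquad(X\in A,\ Y\in B).
\]
For a depth two inclusion whose coproduct $\hat\Gamma$ is multiplicative, the \emph{pair associated with the inclusion} is $(A,B)$ with the maps \eqref{dual}. (In general these maps must be deformed, but the deformation is trivial when $\hat\Gamma$ is multiplicative, see \cite[Proposition 4.14 and Theorem 4.17]{NV}.)

\begin{lemma}\label{general}
For any finite index inclusion of $II_1$ factors:

i) $\dim B\le\dim A$;

ii) $\langle X,Y\rangle=\dim(M_0'\cap M_1)\,\tau\bigl(Y(X)(1)\bigr)$, where $Y(X)\in M_2$ is applied to the vector $1\in L^2(M_1)$.
\end{lemma}

\begin{proof}
i) Let $Y\in B$. As $Y$ is an $M_1$-bimodule map, $Y(e_1)$ commutes with $M_0$, so it lies in $A$. It determines $Y$, because $M_2=\spn M_1e_1M_1$.

ii) By the trace property and \eqref{pull}, used for $i=2$ and then for $i=1$,
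\[
\tau(Xe_2e_1Y)=\tau(e_1YXe_2)=\lambda\,\tau\bigl(e_1Y(X)\bigr)=\lambda^2\,\tau\bigl(Y(X)(1)\bigr).\qedhere
\]
\end{proof}

\section{Relative matched pairs of groups}

From now on, $H,K$ is a \emph{relative matched pair} in the sense of \cite{V}: two finite subgroups of $G$ with $G=HK$. Then $G$ is finite and $G=KH$. We put $S=H\cap K$ and denote the unit of $G$ by $e$.

\subsection{The double groupoids and their quantum groupoids}

\begin{notations}
A \emph{square} is a quadruple
\[
(a,b,c,d)=\begin{matrix}&a&\\ c&\square&b\\ &d&\end{matrix}\qquad\text{such that}\quad ab=cd .
\]
Let $\T$ be the set of squares with $a,d\in H$ and $b,c\in K$, and $\T'$ the set of squares with $a,d\in K$ and $b,c\in H$. On each of them, the horizontal and vertical products are
\begin{align*}
(a,b,c,d)\,(a',b',b,d')&=(aa',b',c,dd'),\\
(a,b,c,d)\star(d,b',c',d')&=(a,bb',cc',d').
\end{align*}
These are groupoid laws, and they satisfy the interchange law $(x_1\star x_2)(x_1'\star x_2')=(x_1x_1')\star(x_2x_2')$ whenever the four inner products exist. For $x=(a,b,c,d)$, the horizontal, vertical and double inverses, and the transpose, are
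\begin{align*}
x^{-h}&=(a^{-1},c,b,d^{-1}),& x^{-v}&=(d,b^{-1},c^{-1},a),\\
x^{-hv}&=(d^{-1},c^{-1},b^{-1},a^{-1}),& x^t&=(c,d,a,b).
\end{align*}
Transposition is a bijection between $\T$ and $\T'$ which exchanges the two products. Let $\C\T$ and $\C\T'$ be the C*-algebras of the horizontal groupoids, so that $x^*=x^{-h}$ and undefined products are $0$. Their bracket is
\[
\langle x,y\rangle=|S|\,\delta_{x^t,y}\qquad(x\in\T,\ y\in\T').
\]
\end{notations}

The next statement is known (\cite[Theorem 2.3]{AN}, \cite{V}). We include a proof for completeness; the counting argument is that of \cite{AN}.

\begin{proposition}\label{double}
$(\C\T,\C\T')$ is a pair of C*-quantum groupoids in duality. On both algebras, for $x=(a,b,c,d)$, the maps \eqref{dual} are
\begin{equation}\label{formulas}
\Gamma(x)=\frac1{|S|}\sum_{x_1\star x_2=x}x_1\otimes x_2,\quad
\kappa(x)=x^{-hv},\quad
\epsilon(x)=|S|\,\delta_{b,e}\,\delta_{c,e}.
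\end{equation}
\end{proposition}

\begin{proof}
By symmetry it suffices to treat $\T$. The formulas \eqref{formulas} hold because transposition exchanges the two products. Coassociativity and the counit property hold by duality. Each of the inversions $x^{-h}$, $x^{-v}$ reverses its own product and preserves the other one, so $\Gamma$ preserves $*$ and $\kappa$ has the required properties. The form $\epsilon/|S|$ is the compression to the isotropy group $\{(h,e,e,h)\}\simeq H$ followed by the trivial character, so it is positive.

Every element of $G$ has exactly $|S|$ factorizations $hk$, and as many factorizations $kh$. Hence exactly $|S|$ squares have a given top side and a given right side, and likewise for a given top side and a given left side.

\emph{Multiplicativity.} We have $\Gamma(x)\Gamma(x')=|S|^{-2}\sum x_1x_1'\otimes x_2x_2'$, summed over $x=x_1\star x_2$ and $x'=x_1'\star x_2'$. By the interchange law, each non zero term $z_1\otimes z_2$ satisfies $z_1\star z_2=xx'$. Conversely, fix such $z_1,z_2$. Then $x_1$ can be any square with the top side of $x$ and the left side of $z_1$. It determines the others by $x_2=x_1^{-v}\star x$ and $x_i'=x_i^{-h}z_i$, and the interchange law gives $x_1'\star x_2'=x'$. So $z_1\otimes z_2$ occurs $|S|$ times, and $\Gamma(x)\Gamma(x')=\Gamma(xx')$.

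\emph{Relation \eqref{ax1}.} As $1=\sum_{k\in K}(e,k,k,e)$, we have
\[
\Gamma(1)=\frac1{|S|}\sum_{s\in S}p_s\otimes q_s,\quad
p_s=\sum_{k\in K}(e,ks,k,s),\quad q_s=\sum_{k\in K}(s,k,sk,e).
\]
For $x'=(a',b',c',d')$, one has $xp_s=(a,bs,c,ds)$ and $q_sx'=(sa',b',sc',d')$. Since $c=e$ forces $b\in S$, both sides of \eqref{ax1} equal $|S|$ if $c=b'=e$ and $b=c'$, and vanish otherwise.

\emph{Relation \eqref{ax2}.} Let $x=x_1\star x_2\star x_3$, and let $k^{-1}$ be the right side of $x_1$. The product $x_1^{-hv}x_2$ is non zero exactly when $x_1\star x_2$ has left side $e$, that is, when $x_1\star x_2=(a,s,e,as)$ for some $s\in S$. In that case
\[
x_1^{-hv}x_2=(e,ks,k,s),\qquad x_3=(as,s^{-1}b,c,d)=xq_s .
\]
For given $s$ and $k$ there are $|S|$ choices of $x_1$, and each one determines $x_2$. So the left side of \eqref{ax2} is $|S|^{-1}\sum_sp_s\otimes xq_s=(1\otimes x)\Gamma(1)$.
\end{proof}

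\begin{remark}
In \cite{V} the coproduct is printed with $x_2\star x_1=x$. When $\star$ is read from top to bottom, the bracket imposes the order in \eqref{formulas}. The two orders give isomorphic quantum groupoids, since $x\mapsto x^{-v}$ is a $*$-automorphism which exchanges the two coproducts and preserves $\kappa$ and $\epsilon$.
\end{remark}

\subsection{The inclusion associated with a relative matched pair}

Let $\alpha$ be an outer action of $G$ on a $II_1$ factor $R$, and let $v_g$ be the unitary of $L^2(R)$ which extends $\alpha_g$. We use the following standard facts (see \cite{JS}), valid for every subgroup $L$ of $G$.
\begin{itemize}
\item $R^L\subset R$ and $R\subset R\rtimes L$ are inclusions of $II_1$ factors of index $|L|$, and $(R^L)'\cap R=\C$.
\item The commutant of the right action of $R^L$ on $L^2(R)$ is $\bigoplus_{g\in L}Rv_g\simeq R\rtimes L$, and the projection onto $L^2(R^L)$ is $|L|^{-1}\sum_{g\in L}v_g$.
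\end{itemize}
We take $M_0=R^H$ and $M_1=R\rtimes K=\bigoplus_{k\in K}Ru_k$, where $u_kru_k^*=\alpha_k(r)$. The index is $|H||K|$.

\begin{notations}
One has $L^2(M_1)=\bigoplus_{k\in K}u_kL^2(R)$. For $h\in H$, let $w_h$ be the operator equal to $v_h$ on $L^2(R)$ and to $0$ on the other summands. For $k,l\in K$, put
\[
[k,h,l]=u_kw_hu_l^* ,
\]
and call $khl^{-1}\in G$ the \emph{degree} of $[k,h,l]$.
\end{notations}

\begin{lemma}\label{basis}
$M_2$ is the direct sum of the subspaces $R[k,h,l]$. They are mutually orthogonal in $L^2(M_2)$, and $\|r[k,h,l]\|_2=|K|^{-1/2}\|r\|_2$. Moreover, for $r\in R$ and $j\in K$,
\begin{gather}
[k,h,l][k',h',l']=\delta_{l,k'}[k,hh',l'],\qquad [k,h,l]^*=[l,h^{-1},k],\label{prod}\\
u_j[k,h,l]=[jk,h,l],\qquad [k,h,l]u_j=[k,h,j^{-1}l],\label{Kmod}\\
[k,h,l]\,r=\alpha_{khl^{-1}}(r)\,[k,h,l],\label{Rmod}\\
\tau\bigl([k,h,l](1)\bigr)=\delta_{k,e}\,\delta_{l,e}.\label{vac}
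\end{gather}
\end{lemma}

\begin{proof}
The $u_k$ identify $L^2(M_1)$, as a right $R^H$-module, with $|K|$ copies of $L^2(R)$. So $M_2$ is the algebra of $K\times K$ matrices over the factor $\bigoplus_hRv_h\simeq R\rtimes H$, with its normalized trace. The matrix of $r[k,h,l]$ has the entry $\alpha_{k^{-1}}(r)v_h$ at $(k,l)$ and zeros elsewhere. This gives the first assertions and \eqref{prod}. Relation \eqref{Kmod} is immediate, \eqref{Rmod} follows from $w_hr=\alpha_h(r)w_h$, and \eqref{vac} from $[k,h,l](1)=\delta_{l,e}u_k$.
\end{proof}

\begin{proposition}\label{depth}
The inclusion $R^H\subset R\rtimes K$ has depth two.
\end{proposition}

\begin{proof}
By \eqref{Rmod}, the basis elements with degree in $H$ belong to $A$. Given $[k,h,l]$, write $lh^{-1}=h_0k_0$ with $h_0\in H$ and $k_0\in K$. Then $[k_0,h,l]$ has degree $h_0^{-1}$, and $[k,h,l]=u_{kk_0^{-1}}[k_0,h,l]$. Hence $M_2=\spn M_1A=\spn AM_1$, and so
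\[
M_3=\spn M_2e_2M_2=\spn AM_1e_2A .
\]
Apply the $\tau$-preserving conditional expectation of $M_3$ onto $M_0'\cap M_3$, an algebra which contains $A$ and $e_2$. This expectation sends each element into the weakly closed convex hull of its conjugates by unitaries of $M_0$, so it maps $M_1$ into $M_0'\cap M_1\subset A$. We get $M_0'\cap M_3=\spn Ae_2A$.
\end{proof}

\section{The C*-quantum groupoids of the inclusion $R^H\subset R\rtimes K$}

\subsection{The $*$-algebra $M_0'\cap M_2$}

\begin{lemma}\label{outer}
Let $g\in G$ and $0\ne r\in R$. One has $nr=r\alpha_g(n)$ for all $n\in R^H$ if and only if $r\in\C$ and $g\in H$.
\end{lemma}

\begin{proof}
Assume the relation. Taking $n\in R^G$ gives $r\in(R^G)'\cap R=\C$. Then $\alpha_g$ fixes $R^H$ pointwise, so $v_g\sum_{h\in H}v_h=\sum_{h\in H}v_h$. The unitaries $(v_g)_{g\in G}$ are linearly independent, hence $g\in H$. The converse is clear.
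\end{proof}

\begin{proposition}\label{A}
i) $M_0'\cap M_1=\spn\{u_s: s\in S\}$, which has dimension $|S|$.

ii) The formula $\theta_{(a,b,c,d)}=[c,d,b]$ defines a $*$-isomorphism $\theta$ of $\C\T$ onto $M_0'\cap M_2$.
\end{proposition}

\begin{proof}
An element $\sum r_ku_k$ commutes with $n\in R^H$ if and only if $nr_k=r_k\alpha_k(n)$ for all $k$. So i) follows from Lemma \ref{outer}. In the same way, \eqref{Rmod} and Lemma \ref{outer} show that the elements $[c,d,b]$ whose degree $a=cdb^{-1}$ lies in $H$ form a basis of $A$. This condition says exactly that $(a,b,c,d)\in\T$. By \eqref{prod}, $\theta$ preserves products and adjoints.
\end{proof}

\subsection{The $*$-algebra $M_1'\cap M_3$}

\begin{notations}
For $y=(a,b,c,d)\in\T'$, define an operator $\eta_y$ on $L^2(M_2)$ by
\begin{equation}\label{eta}
\eta_y\bigl(r[k,h,l]\bigr)=\delta_{h,b}\;r\,[ka^{-1},c,ld^{-1}] .
\end{equation}
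By Lemma \ref{basis}, $\eta_y$ is a partial isometry from the summands with middle letter $b$ onto the summands with middle letter $c$.
\end{notations}

\begin{proposition}\label{B}
The map $\eta$ is a $*$-isomorphism of $\C\T'$ onto $M_1'\cap M_3$.
\end{proposition}

\begin{proof}
The operator $\eta_y$ clearly commutes with left multiplication by $R$. It multiplies $k$ and $l$ on the right, while in \eqref{Kmod} they are multiplied on the left, so it commutes with both multiplications by $u_j$. It preserves the degree, because $ab=cd$ gives
\[
(ka^{-1})\,c\,(ld^{-1})^{-1}=kbl^{-1}.
\]
By \eqref{Rmod} it therefore commutes with right multiplication by $R$. Thus $\eta_y\in B$.

Formula \eqref{eta} shows that $\eta_y\eta_{y'}=\eta_{yy'}$ and $\eta_y^*=\eta_{y^{-h}}$. On the vector $[e,b,e]$, the $\eta_y$ with right side $b$ give the distinct basis elements $[a^{-1},c,d^{-1}]$, and the other $\eta_y$ give $0$. So $\eta$ is injective. It is surjective since $\dim B\le\dim A=|\T|=|\T'|$, by Lemma \ref{general} i) and Proposition \ref{A}.
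\end{proof}

\subsection{The bracket and the coalgebra structures}

\begin{theorem}\label{main}
For all $x\in\T$ and $y\in\T'$,
\[
\langle\theta_x,\eta_y\rangle=|S|\,\delta_{x^t,y}=\langle x,y\rangle .
\]
Consequently $(\theta,\eta)$ is an isomorphism of $(\C\T,\C\T')$ onto the pair of C*-quantum groupoids in duality $(M_0'\cap M_2,\,M_1'\cap M_3)$ associated with $R^H\subset R\rtimes K$. In the bases $(\theta_x)$ and $(\eta_y)$, the coproducts, antipodes and counits are given by \eqref{formulas}.
\end{theorem}

\begin{proof}
Let $x=(a,b,c,d)$ and $y=(a',b',c',d')$. By \eqref{eta},
\[
\eta_y(\theta_x)=\delta_{d,b'}\,[ca'^{-1},c',bd'^{-1}].
\]
Lemma \ref{general} ii), Proposition \ref{A} i) and \eqref{vac} then give
\[
\langle\theta_x,\eta_y\rangle=|S|\,\delta_{c,a'}\,\delta_{d,b'}\,\delta_{b,d'} .
\]
Three sides of a square determine the fourth one, so this is $|S|\,\delta_{x^t,y}$.

The $*$-isomorphisms $\theta$ and $\eta$ thus preserve the brackets, and hence intertwine the maps \eqref{dual}. By Proposition \ref{double}, these maps make $(A,B)$ a pair of C*-quantum groupoids in duality; in particular $\hat\Gamma$ is multiplicative. Since the inclusion has depth two by Proposition \ref{depth}, this is the pair associated with it.
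\end{proof}

\begin{corollary}
$M_0'\cap M_3$ is isomorphic to $\C[S]\otimes M_{|H||K|}(\C)$.
\end{corollary}

\begin{proof}
By \eqref{Kmod}, right multiplication by the $u_s$, $s\in S$, permutes freely the $|H||K||S|$ elements $\theta_x$. So $A$ is a free right module of rank $|H||K|$ over $M_0'\cap M_1\simeq\C[S]$. By depth two, $M_0'\cap M_3$ is the endomorphism algebra of this module.
\end{proof}

\end{document}
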